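\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Zar}{\mathrm{Zar}}
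\newcommand{\Kdef}{K_{\mathrm{def}}(\tilde X)}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Derivatives of Period Maps and Monodromy Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakker, Pila and Tsimerman showed that the periods of a local system generate, up to algebraic closure, the same field as the coordinates of a generalized period map and their derivatives, provided the structure group acts on both with finite kernel. We give a short proof of this theorem in its full generality. By Artin's argument from Galois theory, the transcendence degree of a set of definable functions on the universal cover can be read off from one fiber, and the theorem becomes a dimension count. For algebraic families we obtain the exact transcendence degree of one field over the other, which corrects their criterion for equality in the non-proper case.
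\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Periods and period maps}
Consider a smooth family of complex algebraic varieties $f:\cX\to S$, over a smooth connected base, whose degree $k$ cohomology groups form a local system $V$. Two collections of multivalued functions on $S$ come with it. Integrating algebraic de Rham classes over flat families of cycles gives the \emph{periods}, which generate a field $K(V)$ over the field $K(S)$ of rational functions. Recording the position of the Hodge filtration in a flat frame gives the \emph{period map} $\phi$, from the universal cover of $S$ to a flag variety. Its coordinates and all their derivatives generate a second field $K_\partial(\phi)$ over $K(S)$.

\subsection{Comparison}
Passing from the matrix of periods to the flag it spans loses information, and one asks how much is restored by differentiating. For elliptic curves essentially all of it is: the periods and quasi-periods are algebraic over the field generated by the period ratio $\tau$ and its derivatives. Bakker, Pila and Tsimerman \cite{BPT} showed that the phenomenon depends on only two properties of $\phi$. It is equivariant for the monodromy, and it is definable in the o-minimal structure $\RR_{\an,\exp}$.

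\subsection{Main results}
Let $X$ be a smooth connected complex algebraic variety, $\tilde X$ the universal cover of $X^\an$, and $\Gamma=\pi_1(X^\an,x)$ the group of deck transformations. The fields $K(V)$ and $K_\partial(\phi)$ make sense for any local system on $X$ and any holomorphic map from $\tilde X$ to a variety; the definitions are recalled in \S\ref{sec:fields} and \S\ref{sec:def}. Our purpose is to give a simple proof of the main theorem of \cite{BPT}.

\begin{theorem}[{\cite[Theorem 3.9]{BPT}}]\label{thm:main}
Let $\bG$ be a complex algebraic group and $\rho:\Gamma\to\bG(\CC)$ a homomorphism. Suppose we are given:
\begin{enumerate}
\item a representation $U$ of $\bG$ with finite kernel, whose associated local system $V$ has norm one eigenvalues at infinity;
\item a variety $Y$ on which $\bG$ acts with finite kernel, and a definable $\Gamma$-equivariant holomorphic map $\phi:\tilde X\to Y^\an$ with Zariski dense image.
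\end{enumerate}
Then $\ol{K(V)}=\ol{K_\partial(\phi)}$.
\end{theorem}

The idea is to restrict all functions to one very general orbit $\Gamma z\subset\tilde X$. This preserves transcendence degrees (Lemma \ref{lem:fiber}). On the orbit, the derivatives of $\phi$ are the Taylor coefficients at $z$ of the translates $\rho(\gamma)\phi$. These are rational functions of $\rho(\gamma)$, and they determine it up to finitely many choices. The transcendence degree of $K_\partial(\phi)$ is therefore $\dim\rho(\Gamma)^\Zar$. The same count applies to the period matrix $P$ and to the pair $(\phi,P)$, and the theorem follows.

The count is just as easy when the kernels are infinite (Proposition \ref{prop:formula}). For algebraic families it gives the following.

\begin{corollary}\label{cor:families}
Let $f:\cX\to S$, $V$ and $\phi$ be as in \S1.1, and let $s\in S$. Let $\bH\subset\GL(V_s)$ be the Zariski closure of the monodromy group, and $\bN\subset\bH$ the subgroup fixing every flag in the image of $\phi$.
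\begin{enumerate}[label=\alph*)]
\item We have $K_\partial(\phi)\subset K(V)$, and this extension has transcendence degree $\dim\bN$.
\item Suppose the variation of Hodge structures on $V$ is pure, as it is when $f$ is proper. Suppose also that $V_s$, as a representation of the real Lie algebra of $\bH$, has no nonzero summand $V_1\otimes V_2$ with $V_2$ unitary and nontrivial. Then $\ol{K_\partial(\phi)}=\ol{K(V)}$.
\end{enumerate}
\end{corollary}

\begin{rem}
The corollary takes the place of the geometric application \cite[Theorem 1.1]{BPT}, and part b) differs from that statement in two ways. First, the hypothesis on summands is stated there for local systems. We state it for the Lie algebra, which is where the argument in \cite{BPT} also takes place. Second, purity is not assumed there. It cannot be dropped: in \S\ref{sec:counter} we give a non-proper family for which \cite[Theorem 1.1(b)]{BPT} fails. Neither point affects Theorem \ref{thm:main}.
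\end{rem}

\subsection{Previous work}
The case of the universal family of principally polarized abelian varieties is due to Bertrand--Zudilin \cite{BZ}, who combine Picard--Vessiot theory with computations on modular forms. The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It passes to a jet space of $Y$ on which $\bG$ has finite stabilizers, forms the quotient as an algebraic space, and trivializes it over a finite cover. This reduces the problem to $Y=\bG$ and then to a space of matrices, where the two inclusions are proved separately by o-minimal GAGA \cite{BBT}. We keep one idea from that proof: by Noetherianity, a jet of finite order is enough to detect the kernel of the action \cite[Lemma 3.13]{BPT}. We need no jet spaces, quotients, finite covers or o-minimal GAGA, and no differential Galois theory. As in \cite{BPT}, we use the definable Chow theorem of Peterzil--Starchenko \cite{PS} and the definability of flat coordinates, due to Bakker--Mullane \cite{BM}.

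That the transcendence degree of $K(V)$ is the dimension of the algebraic monodromy group is classical; see \cite[Proposition 2.4]{BPT}. For variations of Hodge structures, Bakker--Tsimerman \cite[\S2]{BT} obtain it by applying definable Chow to an orbit of that group. Jets and group actions are used with definable Chow by Scanlon \cite{Scanlon}, and in the Ax--Schanuel theorems with derivatives of Mok--Pila--Tsimerman \cite{MPT} and Chiu \cite{Chiu}. The linear algebra in Lemma \ref{lem:fiber} is Artin's argument bounding the degree of a field over a fixed field \cite[Chapter II]{Artin}.

\subsection{Outline of paper}
In \S\ref{sec:fields} we define the two fields. In \S\ref{sec:proof} we recall two facts about definable functions and prove Theorem \ref{thm:main}; the argument itself is in \S\ref{sec:fiber} and \S\ref{sec:maps}. In \S\ref{sec:families}, which is not needed for the theorem, we deduce Corollary \ref{cor:families} and work out two examples.

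\section{Fields attached to local systems and maps}\label{sec:fields}

Write $K(X)$ for the field of rational functions on $X$ and $K(\tilde X)\supset K(X)$ for the field of meromorphic functions on $\tilde X$. Algebraic closures are taken inside a fixed algebraic closure of $K(\tilde X)$. By an \emph{algebraic derivation} we mean a rational vector field on $X$. These act on $K(\tilde X)$ and commute with $\Gamma$.

\begin{defn}
Let $\phi:\tilde X\to Y^\an$ be a holomorphic map to a variety. The Zariski closure $Z$ of its image is irreducible, since $\tilde X$ is a connected manifold. We let $K_\partial(\phi)$ be the smallest subfield of $K(\tilde X)$ which contains $K(X)$ and $\phi^*K(Z)$ and is stable under algebraic derivations.
\end{defn}

Now let $V$ be the local system given by a representation $\rho$ of $\Gamma$ on $U=\CC^r$. Sections of $\cO_{X^\an}\otimes V$ are holomorphic maps $\sigma:\tilde X\to\CC^r$ with $\sigma(\gamma z)=\rho(\gamma)\sigma(z)$, and the connection is ordinary differentiation. The components of $\sigma$ are its \emph{flat coordinates}. By Deligne \cite{DeligneRH}, this flat bundle has a unique algebraic structure $V_{\cO_X}$ with regular singularities.

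\begin{defn}
The \emph{Riemann--Hilbert field} $K(V)\subset K(\tilde X)$ is generated over $K(X)$ by the flat coordinates of the rational sections of $V_{\cO_X}$.
\end{defn}

If $X'\subset X$ is a dense Zariski open subset, pullback to the universal cover of $X'$ identifies both fields with their counterparts for $X'$. The fundamental group of $X'$ surjects onto $\Gamma$, so the monodromy group is unchanged as well. We may therefore shrink $X$ until $V_{\cO_X}$ has an algebraic frame. The members of the frame are the columns of the \emph{period matrix}
\[P:\tilde X\to\GL_r(\CC),\qquad P(\gamma z)=\rho(\gamma)P(z).\]
Since the connection is algebraic, for each algebraic derivation $\theta$ we have $\theta P=PB_\theta$ with $B_\theta$ a matrix over $K(X)$. The first field is thus a special case of the second:
\[K(V)=K_\partial(P).\]

\section{Definable functions on the universal cover}\label{sec:proof}

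\subsection{Definability}\label{sec:def}
Definable means definable in $\RR_{\an,\exp}$. As in \cite{BPT}, a meromorphic function on $\tilde X$, or a holomorphic map from $\tilde X$ to a variety, is \emph{definable} if its composition with every continuous lift $W\to\tilde X$ of a definable open set $W\subset X$ is definable. Field operations and differentiation preserve definability. The definable meromorphic functions therefore form a field $\Kdef\supset K(X)$, stable under $\Gamma$ and under algebraic derivations.

Fix a smooth compactification of $X$ with normal crossing boundary. A local system has \emph{norm one eigenvalues at infinity} if the eigenvalues of its local monodromy around the boundary have absolute value $1$. The following two known facts are all that we need from o-minimality.

\begin{lemma}\label{lem:def}\leavevmode
\begin{enumerate}
\item The fixed field of $\Gamma$ in $\Kdef$ is $K(X)$.
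\item \textup{(\cite[Theorem 1.2]{BM})} If $V$ has norm one eigenvalues at infinity, then $K(V)\subset\Kdef$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover the compactification by finitely many polydisks, each relatively compact in a larger coordinate polydisk in which the boundary is $q_1\cdots q_l=0$. Restricting $q_1,\dots,q_l$ to sectors, we get a finite cover of $X$ by simply connected definable open sets. Any definable open set meets each of them in finitely many components, so definability can be tested on the lifts of these sets.

(1) An invariant function descends to a definable meromorphic function on $X^\an$. The theorem of Peterzil--Starchenko \cite[\S4]{PS} says that a closed complex analytic subset of an algebraic variety is algebraic if it is definable. Hence the closure of the graph in $X\times\PP^1$ is algebraic. It is generically one-to-one over $X$, so the function is rational.

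(2) By Deligne's construction \cite[II.5]{DeligneRH}, a rational section of $V_{\cO_X}$ is given on each polydisk by
\[\exp\Big(\sum_j R_j\log q_j\Big)\,m(q).\]
Here $m$ is a vector of meromorphic functions on the larger polydisk, and the $R_j$ are commuting matrices such that the $e^{2\pi iR_j}$ are the local monodromy operators. By hypothesis the $R_j$ have real eigenvalues. The entries of the exponential are then polynomials in the $\log q_j$ and in real powers of the $q_j$, and these are definable on sectors. Finally, $m$ is definable on the smaller polydisk.
\end{proof}

\subsection{Restriction to a fiber}\label{sec:fiber}
In a finite Galois extension, the degree of an element is the size of its orbit. The next lemma is the corresponding statement for transcendence degrees. A point of $\tilde X$ is \emph{very general} if it avoids a suitable countable union of proper closed analytic subsets. Recall that $\Gamma$ is countable.

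\begin{lemma}\label{lem:fiber}
Let $\cF\subset\Kdef$ be countable and let $z\in\tilde X$ be very general. Then every finite tuple $g=(g_1,\dots,g_m)$ of elements of $\cF$ is holomorphic at the points of $\Gamma z$, and
\[\trdeg_{K(X)}K(X)(g_1,\dots,g_m)=\dim\, g(\Gamma z)^\Zar,\]
where the Zariski closure is taken in $\CC^m$.
\end{lemma}

\begin{proof}
We first treat linear relations. Given $u_1,\dots,u_d\in\Kdef$, form the matrix $M=(u_j\circ\gamma)$, with $d$ columns and one row for each $\gamma\in\Gamma$. The action of $\Gamma$ permutes the rows, so it preserves the subspace $\ker M\subset\Kdef^d$. The reduced echelon basis of a subspace is unique, so that of $\ker M$ is fixed by $\Gamma$. By Lemma \ref{lem:def}(1) it has entries in $K(X)$. Moreover, a vector $c\in K(X)^d$ lies in $\ker M$ exactly when $\sum c_ju_j=0$. Hence the $u_j$ are linearly independent over $K(X)$ if and only if $M$ has rank $d$.

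At a very general point $z$, all entries of $M$ are holomorphic and none of its nonzero minors vanishes, so $M(z)$ has the same rank as $M$. Thus the $u_j$ are linearly independent over $K(X)$ if and only if their restrictions to $\Gamma z$ are linearly independent over $\CC$.

Choose $z$ so that this holds for each of the countably many finite lists of monomials in elements of $\cF$. Then a subfamily of $g_1,\dots,g_m$ is algebraically independent over $K(X)$ if and only if the corresponding coordinates of $\CC^m$ satisfy no nonzero polynomial relation on $g(\Gamma z)$. The largest size of such a subfamily is the transcendence degree by the first description, and the dimension by the second.
\end{proof}

\subsection{Equivariant maps}\label{sec:maps}
Let $\rho:\Gamma\to\bG(\CC)$ be a homomorphism to an algebraic group, and let $\bH$ be the Zariski closure of $\rho(\Gamma)$. It need not be connected. For a map $\phi$ from $\tilde X$ to a variety with a $\bG$-action, set
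\[\bH_\phi=\{h\in\bH : h\phi(z)=\phi(z)\text{ for all }z\in\tilde X\}.\]
This is the kernel of the action of $\bH$ on the Zariski closure of the image whenever $\phi$ is equivariant.

\begin{proposition}\label{prop:formula}
Let $Y$ be a variety with a $\bG$-action and $\phi:\tilde X\to Y^\an$ a definable $\Gamma$-equivariant holomorphic map. Then
\[\trdeg_{K(X)}K_\partial(\phi)=\dim\bH-\dim\bH_\phi.\]
\end{proposition}

\begin{proof}
The Zariski closure of the image of $\phi$ is stable under $\rho(\Gamma)$, hence under $\bH$. We replace $Y$ by this closure and $\bG$ by $\bH$. Choose a dense affine open subset $Y'\subset Y$ and generators $y_1,\dots,y_m$ of its coordinate ring. Choose also a transcendence basis $t_1,\dots,t_n$ of $K(X)$ over $\CC$, and write $\partial^\alpha$ for the iterated partial derivatives in the $t_j$. Then $K_\partial(\phi)$ is the increasing union of the fields $K(X)(g_k)$, where $g_k$ is the tuple of definable functions
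\[g_k=\big(\partial^\alpha(y_i\circ\phi)\big)_{i\leq m,\ |\alpha|\leq k}.\]
Take $z$ very general, so that Lemma \ref{lem:fiber} applies to every $g_k$, the $t_j$ are local coordinates at $z$, and $\phi(\Gamma z)\subset Y'$.

The Zariski open set $\bH'=\{h\in\bH: h\phi(z)\in Y'\}$ contains $\rho(\Gamma)$, so it is dense in $\bH$. For $h\in\bH'$ let
\[a_k(h)=\big(\partial^\alpha(y_i\circ h\phi)(z)\big)_{i\leq m,\ |\alpha|\leq k}.\]
This is a morphism from $\bH'$ to an affine space. Indeed, near any point of $\bH'\times\{\phi(z)\}$, the function $(h,p)\mapsto y_i(hp)$ is a quotient of polynomials in the $y_j(p)$, with coefficients regular in $h$ and nonvanishing denominator. Substituting $\phi$ for $p$ and differentiating at $z$ gives regular functions of $h$.

Since $\phi$ is equivariant and $\partial^\alpha$ commutes with $\Gamma$, we have $g_k(\gamma z)=a_k(\rho(\gamma))$. Lemma \ref{lem:fiber} and the density of $\rho(\Gamma)$ now give
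\begin{equation}\label{eq:count}
\trdeg_{K(X)}K(X)(g_k)=\dim\, a_k(\rho(\Gamma))^\Zar=\dim\, a_k(\bH')^\Zar.
\end{equation}

It remains to find the fibers of $a_k$. The Zariski closed subsets $\{(h,h'):a_k(h)=a_k(h')\}$ of $\bH'\times\bH'$ decrease with $k$, so they are eventually constant. A pair lies in all of them exactly when $h\phi$ and $h'\phi$ have the same Taylor series at $z$. By analytic continuation this means $h\phi=h'\phi$. So for large $k$ the nonempty fibers of $a_k$ are the cosets $h\bH_\phi$ with $h\in\bH'$, and the right side of \eqref{eq:count} is $\dim\bH-\dim\bH_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:def}(2), the elements of $K(V)$ are definable. Shrinking $X$ preserves definability, so by \S\ref{sec:fields} we may assume that $K(V)=K_\partial(P)$ for a definable period matrix $P:\tilde X\to\GL_r(\CC)$. It is equivariant when $\bG$ acts on $\GL_r$ by left multiplication through $U$.

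The group $\bH_P$ acts trivially on $U$, because $P(z)$ is invertible. The group $\bH_\phi$ acts trivially on $Y$, because $\phi$ has Zariski dense image. Both are therefore finite, and so is their intersection $\bH_{(\phi,P)}$, where $(\phi,P)$ is the map to $Y\times\GL_r$. By Proposition \ref{prop:formula}, the three fields
\[K_\partial(\phi)\ \subset\ K_\partial\big((\phi,P)\big)\ \supset\ K_\partial(P)=K(V)\]
all have transcendence degree $\dim\bH$ over $K(X)$. Hence both extensions are algebraic.
\end{proof}

\section{Periods of algebraic families}\label{sec:families}

\subsection{The Hodge filtration}
Return to a smooth family $f:\cX\to S$ for which $V=R^kf^\an_*\CC$ is a local system. We use the following standard facts, valid after shrinking $S$; see \cite{DeligneRH} and \cite{PetersSteenbrink}. The local system $V$ underlies a graded-polarizable variation of integral mixed Hodge structures, and its local monodromy is quasi-unipotent. The bundle $V_{\cO_S}$ is relative algebraic de Rham cohomology, so $K(V)$ is the field of periods. The Hodge filtration is a filtration of $V_{\cO_S}$ by algebraic subbundles.

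For part b) we also need two theorems on the Lie algebra $\fh$ of $\bH$, which is defined over $\RR$. For a polarizable pure variation, $\fh$ is semisimple \cite[Corollaire 4.2.9]{DeligneII}, and it is normalized by the Mumford--Tate group of a very general fiber \cite[Theorem 1]{Andre}. The proof of b) follows the lines of \cite[\S4.1]{BPT}.

\begin{proof}[Proof of Corollary \ref{cor:families}]
a) Shrink $S$ and choose an algebraic frame adapted to the Hodge filtration. Then $\phi(z)$ is the flag spanned by the initial columns of $P(z)$, so $\phi$ is the composition of $P$ with an algebraic morphism. It follows that $K_\partial(\phi)\subset K_\partial(P)=K(V)$, and both maps are definable by Lemma \ref{lem:def}(2). As $\bH_P$ is trivial and $\bH_\phi=\bN$, Proposition \ref{prop:formula} gives the transcendence degree.

b) The monodromy preserves the image of $\phi$, so $\bN$ is normal in $\bH$. Its Lie algebra $\fn$ is thus one of the finitely many ideals of $\fh$, and is itself semisimple. For very general $z$, the circle action defining the Hodge structure $\phi(z)$ normalizes $\fh$. Since the circle is connected, it preserves $\fn$, and we get a grading $\fn=\bigoplus_p\fn^{p,-p}$. Only degrees $p\geq0$ occur, because $\fn$ preserves the Hodge filtration. But the Killing form of $\fn$ pairs degree $p$ perfectly with degree $-p$. Hence $\fn$ has type $(0,0)$.

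The complex conjugate $\ol{\fn}\subset\fh$ then has type $(0,0)$ too. It preserves $\phi(z)$ for very general $z$, hence for all $z$, and so $\ol{\fn}=\fn$. The real form $\fn_\RR$ preserves the polarization and the Hodge decomposition, so it acts unitarily on $V_s$.

Suppose $\fn\neq0$, and write $\fh_\RR=\fn'\oplus\fn_\RR$ as a sum of ideals. Take an irreducible summand of $V_s$ on which $\fn$ acts nontrivially. It has the form $V_1\otimes V_2$, where $V_1$ is a representation of $\fn'$ and $V_2$ is a nontrivial representation of $\fn_\RR$. As $V_2$ occurs in $V_s$, it is unitary, contrary to the hypothesis. So $\bN$ is finite, and a) applies.
\end{proof}

\subsection{Elliptic curves}
The proof of Proposition \ref{prop:formula} can be followed by hand for the Legendre family $y^2=x(x-1)(x-t)$. Here $\bH=\SL_2$, and $\phi$ is the period ratio $\tau$. With $Y'=\Aff^1\subset\PP^1$, the tuple $a_2(h)$ consists of the value and first two $t$-derivatives of $h\tau$ at $z$. A M\"obius transformation is determined by its $2$-jet at one point, so the fibers of $a_2$ are the pairs $\{\pm h\}$. Hence $\tau$, $d\tau/dt$ and $d^2\tau/dt^2$ form a transcendence basis of the field of periods over $\CC(t)$.

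\subsection{A non-proper family}\label{sec:counter}

\subsubsection{The family}
Let $A=\CC^2/\Lambda$ be an abelian surface and $S=(A\setminus A[2])/\{\pm1\}$. Let $\cX\subset A\times S$ be the open subset whose fiber over the class of $a$ is $A\setminus\{\pm a\}$. The removed locus is finite \'etale over $S$, so $V=R^3f^\an_*\CC$ is a local system. The universal cover of $S$ is $\CC^2\setminus\frac12\Lambda$, and $\Gamma=\Lambda\rtimes\{\pm1\}$.

By duality, the fiber of $V$ is $H_1(A,\{\pm a\};\CC)$ up to a Tate twist. At a point $z$ of the universal cover we identify it with $\Lambda_\CC\oplus\CC e$, where $\Lambda_\CC=\Lambda\otimes\CC$ and $e$ is the class of the segment from $-z$ to $z$. An element $\lambda\in\Lambda$ acts trivially on $\Lambda_\CC$ and sends $e$ to $e-2\lambda$. The identity component of $\bH$ is therefore the four-dimensional group of maps $e\mapsto e+u$ with $u\in\Lambda_\CC$.

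\subsubsection{Computing the two fields}
The Hodge filtration has one nontrivial step. It is the kernel of the map given by integrating holomorphic $1$-forms on $A$,
\[\Lambda_\CC\oplus\CC e\to\CC^2,\qquad \lambda\mapsto\lambda,\quad e\mapsto 2z.\]
The map $e\mapsto e+u$ preserves this kernel exactly when $u$ lies in $\ker(\Lambda_\CC\to\CC^2)$. So $\dim\bN=2$, and by Corollary \ref{cor:families}a) the field $K(V)$ has transcendence degree $2$ over $K_\partial(\phi)$. In classical terms, the period map records the abelian integrals of the first kind, and differentiating these does not produce the integrals of the second kind.

\subsubsection{Absence of unitary factors}
Suppose $V_1\otimes V_2$ is a nonzero summand of the local system $V$, with $V_2$ unitary. Each $\lambda\in\Lambda$ is unipotent on $V_1\otimes V_2$, so it has a single eigenvalue $\chi(\lambda)$ on $V_2$. Being unitary, it acts on $V_2$ by that scalar. Since $\lambda$ and $-\lambda$ are conjugate in $\Gamma$, we have $\chi^2=1$. Thus the finite index subgroup $2\Lambda\subset\Gamma$ acts trivially on $V_2$, and $V_2$ has finite monodromy.

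This family therefore satisfies the hypothesis of \cite[Theorem 1.1(b)]{BPT} but not its conclusion. The deduction given there takes the Lie algebra of $\bN$ to be defined over $\RR$. We proved this above for pure variations, but here the Lie algebra is $\ker(\Lambda_\CC\to\CC^2)$, which meets its conjugate only in $0$.

\begin{thebibliography}{MPT19}

\bibitem[And92]{Andre}
Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[Art44]{Artin}
E.~Artin, \emph{Galois theory}, 2nd ed., Notre Dame Mathematical Lectures 2, 1944.

\bibitem[BBT23]{BBT}
B.~Bakker, Y.~Brunebarbe and J.~Tsimerman, \emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. \textbf{232} (2023), 163--228.

\bibitem[BM23]{BM}
B.~Bakker and S.~Mullane, \emph{Definable structures on flat bundles}, Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2201.02144.

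\bibitem[BPT24]{BPT}
B.~Bakker, J.~Pila and J.~Tsimerman, \emph{Periods in families and derivatives of period maps}, arXiv:2410.01248 (2024).

\bibitem[BT25]{BT}
B.~Bakker and J.~Tsimerman, \emph{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, Forum Math. Sigma \textbf{13} (2025), Paper No.~e97.

\bibitem[BZ03]{BZ}
D.~Bertrand and W.~Zudilin, \emph{On the transcendence degree of the differential field generated by Siegel modular forms}, J. Reine Angew. Math. \textbf{554} (2003), 47--68.

\bibitem[Chi21]{Chiu}
K.~C.~T.~Chiu, \emph{Ax--Schanuel with derivatives for mixed period mappings}, arXiv:2110.03489 (2021).

\bibitem[Del70]{DeligneRH}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[Del71]{DeligneII}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

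\bibitem[MPT19]{MPT}
N.~Mok, J.~Pila and J.~Tsimerman, \emph{Ax--Schanuel for Shimura varieties}, Ann. of Math. \textbf{189} (2019), 945--978.

\bibitem[PS08]{PetersSteenbrink}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Ergeb. Math. Grenzgeb. (3) 52, Springer, 2008.

\bibitem[PS09]{PS}
Y.~Peterzil and S.~Starchenko, \emph{Complex analytic geometry and analytic-geometric categories}, J. Reine Angew. Math. \textbf{626} (2009), 39--74.

\bibitem[Sca18]{Scanlon}
T.~Scanlon, \emph{Algebraic differential equations from covering maps}, Adv. Math. \textbf{330} (2018), 1071--1100.

\end{thebibliography}

\end{document}
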